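\documentclass[11pt]{article}

\title{From two Reeb orbits to many}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eqdef}{\;{:=}\;}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\op}{\operatorname}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\maketitle

\begin{abstract}
We give lower bounds, linear in $n$, for the number of embedded Reeb orbits on a star-shaped hypersurface in $\R^{2n}$. No convexity is assumed and no Conley-Zehnder index is excluded. If the hypersurface is nondegenerate and all mean indices have absolute value at least $\delta\le 1$, then there are at least $\delta n$ embedded orbits. The conjectured bound $n$ holds when the orbits of negative Lefschetz sign have mean index at least $1$ in absolute value. We also prove a version for degenerate hypersurfaces, and versions for other Liouville domains and for Finsler spheres. The proofs compute the constant term of a series whose pole gives Viterbo's resonance identity. We do not prove the multiplicity conjecture itself, and we show that the Morse inequalities alone cannot prove it.
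\end{abstract}

\section{Statement of results}

Let $Y\subset\R^{2n}$ be a smooth compact star-shaped hypersurface, with the contact form obtained by restricting $\frac12\sum(x_i\,dy_i-y_i\,dx_i)$. We write $N(Y)$ for the number of embedded Reeb orbits, and $\gamma^k$ for the $k$-fold iterate of an orbit $\gamma$. We call $Y$ {\em nondegenerate\/} if no Reeb orbit, embedded or not, has $1$ as an eigenvalue of its linearized return map $P_\gamma$. A nondegenerate orbit has a Conley-Zehnder index $\mu(\gamma)\in\Z$. Every orbit has a {\em mean index\/} $\Delta(\gamma)\in\R$, which in the nondegenerate case is $\lim_{k\to\infty}\mu(\gamma^k)/k$.

The multiplicity conjecture predicts that $N(Y)\ge n$. For $n=2$ it follows from the theorem of Cristofaro-Gardiner and Hutchings \cite{ch} that a Reeb flow on a closed three-manifold has two embedded orbits. That theorem has since been strengthened to ``two or infinitely many'' \cite{chhl,ll}. Its proof rests on the sublinear growth of ECH spectral invariants, which has no known analogue in higher dimensions. For general $n$ it is open whether $N(Y)\ge 2$, and whether $N(Y)\ge 3$ when $Y$ is nondegenerate; see \cite[\S1.1]{cgg2}. Our first result gives a bound proportional to $n$ from any lower bound on the mean indices, however small.

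\begin{theorem}
\label{thm:linear}
Let $Y\subset\R^{2n}$ be a nondegenerate star-shaped hypersurface, and let $0<\delta\le 1$. If $|\Delta(\gamma)|\ge\delta$ for every embedded Reeb orbit $\gamma$, then
\[
N(Y)\ge\delta n.
\]
\end{theorem}

The closest earlier result is due to Fan-Zhao \cite{fz}, who proved that $N(Y)\ge n$ when $Y$ is nondegenerate and every mean index is at least $1$. Before this, the bound $n$ was obtained by Long-Zhu \cite{lz} for nondegenerate convex hypersurfaces. It was extended under weaker conditions on the Conley-Zehnder indices by Gutt-Kang \cite{gk}, Duan-Liu-Long-Wang \cite{dllw}, and Ginzburg-G\"urel-Macarini \cite{ggm}. The last two papers allow small mean indices, but they exclude certain values of $\mu$ near zero. \c{C}ineli-Ginzburg-G\"urel \cite{cgg1} proved the conjecture for dynamically convex hypersurfaces, which may be degenerate. These works rely on the common index jump theorem of \cite{lz} or on its variants. We will not use it.

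Only orbits of one parity can obstruct the bound $n$. To explain this, define the {\em sign\/} of a nondegenerate orbit by
\[
\epsilon(\gamma)\eqdef(-1)^{\mu(\gamma)-n-1}=\op{sign}\det(1-P_\gamma).
\]
An embedded orbit is {\em alternating\/} if $\mu(\gamma^2)-\mu(\gamma)$ is odd. Put $w(\gamma)=1$ if $\gamma$ is alternating, and $w(\gamma)=2$ otherwise. Throughout the paper $1/0$ means $+\infty$.

\begin{theorem}
\label{thm:sign}
Let $Y\subset\R^{2n}$ be a nondegenerate star-shaped hypersurface with $N(Y)<\infty$. Then
\begin{equation}
\label{eqn:sign}
N(Y)\ge n+\sum_{\epsilon(\gamma)=-1}w(\gamma)\left(1-\frac{1}{|\Delta(\gamma)|}\right),
\end{equation}
where the sum is over the embedded orbits of sign $-1$.
\end{theorem}

Thus the hypothesis of \cite{fz} is needed only for orbits of sign $-1$. An elliptic orbit, meaning one whose eigenvalues all lie on the unit circle, has sign $+1$. A hyperbolic orbit has $\Delta=\mu\in\Z$. Hence Theorem~\ref{thm:sign} gives the following, with no condition on the indices of the elliptic orbits.

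\begin{corollary}
If $Y\subset\R^{2n}$ is nondegenerate, and each embedded Reeb orbit is either elliptic or hyperbolic of nonzero index, then $N(Y)\ge n$.
\end{corollary}

The method also applies to degenerate hypersurfaces. Suppose that $N(Y)<\infty$, and let $\gamma$ be an embedded orbit. Let $\nu(\gamma)$ be the total algebraic multiplicity of the eigenvalues of $P_\gamma$ that are roots of unity. Let $\beta(\gamma)$ be the supremum over $k$ of the dimension of the local equivariant symplectic homology of $\gamma^k$; see \S\ref{sec:local}. If $Y$ is nondegenerate, then $\nu(\gamma)=0$ and $\beta(\gamma)=1$.

\begin{theorem}
\label{thm:degenerate}
Let $Y\subset\R^{2n}$ be a (possibly degenerate) star-shaped hypersurface with $N(Y)<\infty$. Then
\[
\sum_\gamma\beta(\gamma)\left(1+\frac{1+\nu(\gamma)}{|\Delta(\gamma)|}\right)\ge n,
\]
where the sum is over the embedded orbits with $\beta(\gamma)>0$.
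\end{theorem}

So upper bounds on $\beta$, $\nu$ and $1/|\Delta|$ that are independent of $n$ force $N(Y)$ to grow linearly in $n$. In particular, an orbit whose term in this sum is less than $n$ cannot be the only embedded orbit.

To state one more result, recall that a Finsler metric is {\em bumpy\/} if all of its closed geodesics are nondegenerate. For a closed geodesic on an $n$-manifold we define $\Delta$, $\epsilon=(-1)^{\mu-n-1}$ and $w$ using the Morse index as $\mu$.

\begin{theorem}
\label{thm:other}
Let $0<\delta\le1$.
\begin{description}
\item{(a)} Let $X^{2n}$ be a simply connected Liouville domain with $c_1(TX)=0$ and vanishing rational symplectic homology. Suppose that the contact form on $\partial X$ is nondegenerate, and that $|\Delta|\ge\delta$ for all embedded Reeb orbits. Then the number of embedded orbits is at least
\[
\delta\,\Big|\sum_k(-1)^k(n-k)\dim H^k(X;\Q)\Big|.
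\]
\item{(b)} Consider a bumpy Finsler metric on $S^n$, $n\ge2$, and let $r=2\lfloor(n+1)/2\rfloor$. If $\Delta\ge\delta$ for all prime closed geodesics, then there are at least $\delta r$ prime closed geodesics. If $\Delta\ge1$ for all prime closed geodesics of sign $-1$, then there are at least $r$.
\end{description}
\end{theorem}

The number $r$ in (b) is the lower bound conjectured by Anosov. It was proved for $n=2$, without nondegeneracy, by Bangert-Long \cite{bl}. Duan-Long-Wang \cite{dlw} proved it for bumpy metrics with no closed geodesic of index zero. See \cite{ggm,am} for related bounds on other contact manifolds under index assumptions.

\begin{remark}
These theorems fall short of the multiplicity conjecture. They do not give a second orbit unconditionally, and they say little when there are orbits of mean index $O(1/n)$. This limitation is inherent in the Morse inequalities. For every odd $n\ge3$, Proposition~\ref{prop:example} gives four index sequences which satisfy all of those inequalities and make \eqref{eqn:sign} an equality.
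\end{remark}

\section{Equivariant symplectic homology and iteration}

We collect here the facts that the proofs need. Let $X$ be a simply connected Liouville domain of dimension $2n$ with $c_1(TX)=0$, for example the region bounded by $Y$. Assume that $\partial X$ has only finitely many embedded Reeb orbits. All homology has rational coefficients.

\subsection{The index of an iterate}

Define a function $B:\R/\Z\to\R$ by $B(t)=1-2t$ for $0<t<1$, and $B(0)=0$. Let $\gamma$ be an embedded orbit with mean index $\Delta$. Let $e^{2\pi i\theta_1},\ldots,e^{2\pi i\theta_l}$ be the eigenvalues of $P_\gamma$ on the unit circle other than $\pm1$, each listed with its positive Krein multiplicity. Here $l\le n-1$, and our convention is that a positive rotation of the plane through the angle $2\pi\theta$ contributes $e^{2\pi i\theta}$. Write
\[
S_k\eqdef\sum_{i=1}^lB(k\theta_i).
\]
If $\gamma^k$ is nondegenerate, then the iteration formula \cite[Ch.\ 8]{long} states that
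\begin{equation}
\label{eqn:iteration}
\mu(\gamma^k)=k\Delta+S_k.
\end{equation}
In general, every nondegenerate path sufficiently close to the linearized flow along $\gamma^k$ has an index $j$ satisfying
\begin{equation}
\label{eqn:spread}
|j-k\Delta-S_k|\le\nu(\gamma)/2.
\end{equation}
To see this, split off the generalized eigenspace of $P_\gamma^k$ for the eigenvalue $1$, which has dimension at most $\nu(\gamma)$. The formula \eqref{eqn:iteration} applies on the symplectic complement. On the eigenspace, the index of a nondegenerate path differs from its mean index by less than half the dimension \cite[\S3]{sz}.

\subsection{Equivariant symplectic homology}

We denote the positive $S^1$-equivariant symplectic homology of $X$ by $CH_*(X)$, graded by the Conley-Zehnder index, and we put $b_j\eqdef\dim CH_j(X)$. This homology is the direct limit of filtered groups $CH^L_*(X)$, which vanish for $L$ less than the smallest period; see \cite{bo,gh}. If the symplectic homology of $X$ vanishes, then by \cite{bo},
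\begin{equation}
\label{eqn:betti}
CH_*(X)\simeq\bigoplus_{i\ge0}H_{*+n-1-2i}(X,\partial X).
\end{equation}
In particular, for a star-shaped domain we have $b_j=1$ for $j=n+1,n+3,\ldots$, and $b_j=0$ otherwise.

\subsection{Local homology}
\label{sec:local}

Each Reeb orbit $\gamma$, possibly iterated, has a finite dimensional {\em local homology\/} $CH_*(\gamma)$; see \cite[\S2]{gg} and \cite{gh}. Recall that a nondegenerate orbit is {\em bad\/} if it is an even iterate of an alternating orbit, and {\em good\/} otherwise. The local homology has the following properties.
\begin{description}
\item{(Exactness)} If $c>0$ and $\eta>0$ is sufficiently small, then there is a long exact sequence
\[
\cdots\to CH_j^{c-\eta}(X)\to CH_j^{c+\eta}(X)\to\bigoplus_\gamma CH_j(\gamma)\to CH_{j-1}^{c-\eta}(X)\to\cdots,
\]
where the sum is over the orbits of period $c$.
\item{(Nondegenerate orbits)} If $\gamma$ is nondegenerate and good, then $CH_*(\gamma)$ is $\Q$ in degree $\mu(\gamma)$. If it is bad, then $CH_*(\gamma)=0$.
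\item{(Perturbation)} Suppose that a sufficiently small perturbation of the contact form splits $\gamma$ into nondegenerate orbits. Then $CH_*(\gamma)$ is supported in the set of their indices. Its Euler characteristic is the sum of $(-1)^\mu$ over the good ones.
\end{description}

For an embedded orbit $\gamma$, define
\[
\chi_k\eqdef\sum_j(-1)^{j-n-1}\dim CH_j(\gamma^k).
\]
The next lemma goes back to Ginzburg-G\"oren \cite{ggo}. We include the proof.

\begin{lemma}
\label{lem:dold}
There are integers $m_1,m_2,\ldots$, of which only finitely many are nonzero, such that $\chi_k=\sum_{d|k}m_d$ for all $k\ge1$.
\end{lemma}

\begin{proof}
Let $\iota_k$ be the fixed point index of the $k$-th iterate of the local return map of $\gamma$. Define rational numbers $m_d$ by $\iota_k=\sum_{d|k}d\,m_d$.

Fix $k$, and perturb the contact form so that $\gamma^k$ splits into nondegenerate orbits. These correspond to periodic orbits of the perturbed return map with minimal period dividing $k$. Consider one of them, with minimal period $d$ and sign $\epsilon$. If $d\,|\,l\,|\,k$, then it contributes $d\epsilon$ to $\iota_l$, unless it is alternating and $l/d$ is even, in which case it contributes $-d\epsilon$. So it contributes $\epsilon$ to $m_d$, and also $-\epsilon$ to $m_{2d}$ if it is alternating and $2d\,|\,k$. Its contribution to $\sum_{d'|k}m_{d'}$ is therefore $\epsilon$ if the corresponding Reeb orbit near $\gamma^k$ is good, and $0$ if it is bad. By the Perturbation property, $\chi_k=\sum_{d|k}m_d$. This argument also shows that each $m_d$ is an integer.

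Shub-Sullivan \cite{ss} proved that the sequence $\iota_k$ is bounded. By M\"obius inversion, $|d\,m_d|$ is at most a constant times the number of divisors of $d$. Thus $m_d\to0$, and so $m_d=0$ for large $d$.
\end{proof}

We define
\[
\chi(\gamma)\eqdef\sum_dm_d,\qquad\widehat\chi(\gamma)\eqdef\sum_d\frac{m_d}{d}.
\]
Since $\chi(\gamma)=\chi_k$ when $k$ is sufficiently divisible, we have
\begin{equation}
\label{eqn:chibeta}
|\chi(\gamma)|\le\beta(\gamma).
\end{equation}
If all iterates of $\gamma$ are nondegenerate, then $m_1=\epsilon(\gamma)$, and $m_2=-\epsilon(\gamma)$ if $\gamma$ is alternating. The remaining $m_d$ are zero. So in this case
\begin{equation}
\label{eqn:chinondeg}
\chi(\gamma)=\begin{cases}0&\text{if $\gamma$ is alternating},\\ \epsilon(\gamma)&\text{otherwise}.\end{cases}
\end{equation}

\subsection{The Morse relations}

Let
\[
a_j\eqdef\sum_\gamma\sum_{k\ge1}\dim CH_j(\gamma^k),
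\]
where $\gamma$ runs over the embedded orbits. Then there are $e_j\in\Z_{\ge0}\cup\{\infty\}$ such that
\begin{equation}
\label{eqn:morse}
a_j=b_j+e_j+e_{j-1}\qquad\text{for all }j\in\Z.
\end{equation}
Indeed, let $e_j$ and $f_j$ be the sums, over all periods $c$, of the dimensions of the kernel and the cokernel of $CH_j^{c-\eta}(X)\to CH_j^{c+\eta}(X)$. Exactness gives $a_j=f_j+e_{j-1}$. Since $CH_j(X)$ is the direct limit of these finite dimensional spaces, $f_j=b_j+e_j$.

\subsection{Closed geodesics}
\label{sec:finsler}

Consider a bumpy Finsler metric on $S^n$ with finitely many prime closed geodesics. The formula \eqref{eqn:iteration} holds for the Morse index \cite{long}. The relations \eqref{eqn:morse} hold as well. Here $a_j$ is the number of good iterates of index $j$, and $b_j$ is the $j$-th $S^1$-equivariant Betti number of the free loop space relative to the constant loops. These Betti numbers are given by
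\begin{equation}
\label{eqn:loop}
\sum_jb_jt^j=t^{n-1}\left(\frac1{1-t^2}+\frac{t^p}{1-t^p}\right),\qquad p=\begin{cases}n-1,&n\text{ odd},\\2n-2,&n\text{ even}.\end{cases}
\end{equation}
For both facts see \cite{rad}. Consequently everything that we prove below about nondegenerate Reeb flows applies to such metrics, with no change in the proofs.

\section{The key lemma}

For an embedded orbit $\gamma$ and $s>0$, define
\[
\begin{split}
F_\gamma(s)&\eqdef\sum_{k\ge1}\sum_j(-1)^{j-n-1}\dim CH_j(\gamma^k)\,e^{-s|j|},\\
G_\gamma(s)&\eqdef\sum_{k\ge1}\sum_j\dim CH_j(\gamma^k)\,e^{-s|j|}.
\end{split}
\]
The series $F_\gamma$ has a simple pole at $s=0$. Comparing residues in the Morse relations leads to the resonance identities of Viterbo \cite{vit} and Rademacher \cite{rad}. What we need is the next term in the expansion. It turns out to count orbits, because the fluctuations of the index about its mean average to zero.

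\begin{lemma}
\label{lem:key}
Let $\gamma$ be an embedded orbit with $\Delta(\gamma)\ne0$ and $\beta(\gamma)<\infty$. Then:
\begin{description}
\item{(a)} We have
\[
F_\gamma(s)=\frac{\widehat\chi(\gamma)}{|\Delta(\gamma)|\,s}-\frac{\chi(\gamma)}2+R_\gamma(s),\qquad\limsup_{s\to0}|R_\gamma(s)|\le\frac{\nu(\gamma)\beta(\gamma)}{2|\Delta(\gamma)|}.
\]
\item{(b)} We have $\limsup_{s\to0}sG_\gamma(s)\le\beta(\gamma)/|\Delta(\gamma)|$. If all iterates of $\gamma$ are nondegenerate, then $\lim_{s\to0}sG_\gamma(s)=w(\gamma)/(2|\Delta(\gamma)|)$.
\end{description}
\end{lemma}

\begin{proof}
We drop $\gamma$ from the notation, and write $D=|\Delta|$ and $\sigma=\Delta/D$. We will use two elementary facts about a bounded sequence $c_k$. First,
\begin{equation}
\label{eqn:abel1}
\limsup_{s\to0}\,\Big|s\sum_{k\ge1}c_ke^{-skD}\Big|\le\frac{\sup_k|c_k|}{D}.
\end{equation}
Second, if $c_k$ has Ces\`aro mean $c$, then by Abel's theorem
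\begin{equation}
\label{eqn:abel2}
\lim_{s\to0}s\sum_{k\ge1}c_ke^{-skD}=\frac cD.
\end{equation}

By the Perturbation property, every $j$ in the support of $CH_*(\gamma^k)$ satisfies \eqref{eqn:spread}. In particular $|j-k\Delta|\le2n$. For all but finitely many $k$ it follows that $|j|=kD+\sigma(j-k\Delta)$, and hence
\begin{equation}
\label{eqn:taylor}
e^{-s|j|}=e^{-skD}\left(1-\sigma s(j-k\Delta)+O(s^2)\right),
\end{equation}
with an error which is uniform in $j$ and $k$.

Part (b) follows from \eqref{eqn:abel1}, \eqref{eqn:abel2} and \eqref{eqn:taylor}. For the second assertion, note that the set of $k$ for which $\gamma^k$ is good has density $w/2$.

To prove (a), insert \eqref{eqn:taylor} into the definition of $F_\gamma$. The finitely many exceptional $k$ contribute an error $O(s)$. So do the terms $O(s^2)$, because $\sum_ke^{-skD}=O(1/s)$. We obtain
\begin{equation}
\label{eqn:three}
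F_\gamma(s)=\sum_k\chi_ke^{-skD}-\sigma s\sum_k\chi_kS_ke^{-skD}-\sigma s\sum_ku_ke^{-skD}+O(s),
\end{equation}
where
\[
u_k\eqdef\sum_j(-1)^{j-n-1}(j-k\Delta-S_k)\dim CH_j(\gamma^k).
\]
We treat the three sums in \eqref{eqn:three} in turn.

By Lemma~\ref{lem:dold}, the first sum is
\[
\sum_d\frac{m_d}{e^{sdD}-1}=\sum_dm_d\left(\frac1{sdD}-\frac12\right)+O(s)=\frac{\widehat\chi}{Ds}-\frac\chi2+O(s).
\]

For the second sum, observe that for every real number $\theta$ the sequence $B(k\theta)$ has Ces\`aro mean zero. If $\theta$ is irrational, this follows from equidistribution, since $B$ is Riemann integrable with integral zero. If $\theta$ is rational, then the sequence is periodic and odd in $k$, so its sum over a period vanishes. Now by Lemma~\ref{lem:dold}, the sequence $\chi_kS_k$ is a finite linear combination of sequences which equal $B(k\theta_i)$ when $d\,|\,k$ and are zero otherwise. Applying the observation to $\theta=d\theta_i$, we find that $\chi_kS_k$ has Ces\`aro mean zero. By \eqref{eqn:abel2}, the second term in \eqref{eqn:three} tends to zero.

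Finally, \eqref{eqn:spread} gives $|u_k|\le\nu\beta/2$. By \eqref{eqn:abel1}, the absolute value of the third term has upper limit at most $\nu\beta/(2D)$.
\end{proof}

\section{Proofs of theorems}

In each of our settings there are constants $a$ and $r$ such that, as $s\to0$,
\begin{equation}
\label{eqn:expansion}
P(s)\eqdef\sum_j(-1)^{j-n-1}b_je^{-s|j|}=\frac as-\frac r2+o(1).
\end{equation}
To see this, note that for integers $q$ and $p>0$,
\[
\sum_{i\ge0}e^{-s|q+ip|}=\frac1{ps}+\frac12-\frac qp+O(s).
\]
In \eqref{eqn:betti}, each generator of $H^k(X)\simeq H_{2n-k}(X,\partial X)$ gives one such progression, with $q=n+1-k$, $p=2$ and sign $(-1)^k$. Hence
\begin{equation}
\label{eqn:rX}
r=\sum_k(-1)^k(n-k)\dim H^k(X).
\end{equation}
For a star-shaped domain this says that $r=n$. The series \eqref{eqn:loop} consists of two progressions, both with sign $+1$. They give
\begin{equation}
\label{eqn:rF}
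r=(n-2)+\left(1+\frac{2(n-1)}p\right)=2\left\lfloor\frac{n+1}2\right\rfloor.
\end{equation}

In the nondegenerate case we use the following notation. Let $N_\pm$ and $A_\pm$ be the numbers of non-alternating and alternating embedded orbits of sign $\pm1$. The total number of embedded orbits is then $N=N_++N_-+A_++A_-$. Let
\[
D_\pm\eqdef\sum_{\epsilon(\gamma)=\pm1}\frac{w(\gamma)}{|\Delta(\gamma)|}.
\]

\begin{proposition}
\label{prop:main}
Assume \eqref{eqn:expansion}. Suppose that there are finitely many embedded orbits, and that each one with $\beta(\gamma)>0$ has $\beta(\gamma)<\infty$ and $\Delta(\gamma)\ne0$. Then, summing over these orbits,
\begin{equation}
\label{eqn:main1}
\Big|r-\sum_\gamma\chi(\gamma)\Big|\le\sum_\gamma\frac{(1+\nu(\gamma))\beta(\gamma)}{|\Delta(\gamma)|}.
\end{equation}
If the flow is nondegenerate, then
\begin{equation}
\label{eqn:main2}
|r-(N_+-N_-)|\le\min(D_+,D_-).
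\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eqn:spread} and the hypotheses, the sequence $a_j$ is bounded. By \eqref{eqn:morse}, so are $b_j$ and $e_j$. Multiply \eqref{eqn:morse} by $(-1)^{j-n-1}e^{-s|j|}$ and sum over $j$ to get
\begin{equation}
\label{eqn:E}
\sum_\gamma F_\gamma(s)-P(s)=E(s)\eqdef\sum_j(-1)^{j-n-1}e_j\left(e^{-s|j|}-e^{-s|j+1|}\right).
\end{equation}
For either choice of $j'\in\{j,j+1\}$ we have
\[
\left|e^{-s|j|}-e^{-s|j+1|}\right|\le(e^s-1)e^{-s|j'|}.
\]
Fix a parity, and for each $j$ choose the $j'$ which has that parity. Since $e_{j'}+e_{j'-1}\le a_{j'}$, we obtain the two estimates
\begin{equation}
\label{eqn:Ebound}
|E(s)|\le(e^s-1)\sum_{(-1)^{j-n-1}=\pm1}a_je^{-s|j|},
\end{equation}
one for each sign. Averaging them and using Lemma~\ref{lem:key}(b) gives
\begin{equation}
\label{eqn:E1}
2\limsup_{s\to0}|E(s)|\le\sum_\gamma\frac{\beta(\gamma)}{|\Delta(\gamma)|}.
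\end{equation}
In the nondegenerate case, all good iterates of $\gamma$ have the same sign as $\gamma$. The sum in \eqref{eqn:Ebound} then equals $\sum_{\epsilon(\gamma)=\pm1}G_\gamma(s)$, so Lemma~\ref{lem:key}(b) gives
\begin{equation}
\label{eqn:E2}
2\limsup_{s\to0}|E(s)|\le\min(D_+,D_-).
\end{equation}

Now substitute Lemma~\ref{lem:key}(a) and \eqref{eqn:expansion} into \eqref{eqn:E}:
\[
\frac1s\Big(\sum_\gamma\frac{\widehat\chi(\gamma)}{|\Delta(\gamma)|}-a\Big)+\frac12\Big(r-\sum_\gamma\chi(\gamma)\Big)=E(s)-\sum_\gamma R_\gamma(s)+o(1).
\]
The right side stays bounded as $s\to0$, so the coefficient of $1/s$ vanishes. (This is the resonance identity.) It follows that
\[
\Big|r-\sum_\gamma\chi(\gamma)\Big|\le2\limsup_{s\to0}|E(s)|+\sum_\gamma\frac{\nu(\gamma)\beta(\gamma)}{|\Delta(\gamma)|}.
\]
Together with \eqref{eqn:E1}, this proves \eqref{eqn:main1}. In the nondegenerate case $\nu=0$, and $\sum_\gamma\chi(\gamma)=N_+-N_-$ by \eqref{eqn:chinondeg}. So \eqref{eqn:E2} gives \eqref{eqn:main2}.
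\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}.]
We may assume that $N<\infty$. We will show that $N\ge\delta|r|$ whenever \eqref{eqn:expansion} holds. The inequality \eqref{eqn:main2} is unchanged when we exchange the two signs and replace $r$ by $-r$, so we may assume that $r\ge0$. By hypothesis,
\[
\delta D_\pm\le2N_\pm+A_\pm.
\]
If $N_+\ge N_-$, then \eqref{eqn:main2} and $\delta\le1$ give
\[
\delta r\le(N_+-N_-)+\delta D_-\le N_++N_-+A_-\le N.
\]
If $N_+<N_-$, then \eqref{eqn:main2} gives
\[
\delta r\le\delta D_+\le2N_++A_+\le N.
\]
For a star-shaped hypersurface $r=n$, which proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sign}.]
If some orbit of sign $-1$ has mean index zero, then the right side of \eqref{eqn:sign} is $-\infty$. So suppose that there is no such orbit. Then $a_j<\infty$ for all $j\equiv n$ mod $2$. By \eqref{eqn:morse} every $e_j$ is finite, and hence so is every $a_j$. It follows that no orbit of sign $+1$ has mean index zero either, because its odd iterates would be infinitely many good orbits with indices in $[-n,n]$. Thus Proposition~\ref{prop:main} applies, and $N_+\ge r+N_--D_-$. Therefore
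\[
N\ge N_++N_-+A_-\ge r+(2N_-+A_-)-D_-=r+\sum_{\epsilon(\gamma)=-1}w(\gamma)\left(1-\frac1{|\Delta(\gamma)|}\right).
\]
With $r=n$, this is \eqref{eqn:sign}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degenerate}.]
If some term of the sum is infinite, there is nothing to prove. Otherwise the theorem follows from \eqref{eqn:main1} with $r=n$, together with \eqref{eqn:chibeta}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:other}.]
The proofs of Theorems~\ref{thm:linear} and \ref{thm:sign} work for any $r$ satisfying \eqref{eqn:expansion}. Part (a) follows using \eqref{eqn:rX}. Part (b) follows using \S\ref{sec:finsler} and \eqref{eqn:rF}.
\end{proof}

To conclude, we show that one cannot do better using only the relations \eqref{eqn:morse}.

\begin{proposition}
\label{prop:example}
Let $n\ge3$ be odd. There exist four non-alternating paths in $\op{Sp}(2n-2)$, all of whose iterates are nondegenerate, with the following properties. The indices of their iterates satisfy \eqref{eqn:morse}, where $b_j$ are the Betti numbers of a star-shaped domain in $\R^{2n}$. The right side of \eqref{eqn:sign} equals $4$. All four mean indices can be taken arbitrarily close to $4/n$ or $4/(n+1)$.
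\end{proposition}

\begin{proof}
Choose positive irrational numbers with
\[
\frac1{\theta_1}+\frac1{\theta_2}=n,\qquad\frac1{\eta_1}+\frac1{\eta_2}=n+1.
\]
We may take $\theta_i$ close to $2/n$, and $\eta_i$ close to $2/(n+1)$. Let $x_i$ rotate one plane through the angle $2\pi\theta_i$. Let $y_i$ rotate two planes through the angles $4\pi\eta_i$ and $-2\pi\eta_i$. In all remaining planes, take hyperbolic paths of index zero. Then $\Delta(x_i)=2\theta_i$ and $\Delta(y_i)=2\eta_i$, and
\[
\mu(x_i^k)=2\lfloor k\theta_i\rfloor+1,\qquad\mu(y_i^k)=2\lfloor2k\eta_i\rfloor-2\lfloor k\eta_i\rfloor=2\lfloor k\eta_i+\tfrac12\rfloor.
\]
For $m\ge1$, the number of iterates of $x_1$ and $x_2$ with index less than $2m$ is
\[
\lfloor m/\theta_1\rfloor+\lfloor m/\theta_2\rfloor=mn-1.
\]
In the same way, for $m\ge0$ there are $(m+\frac12)(n+1)-1$ iterates of $y_1$ and $y_2$ with index at most $2m$. Hence $a_j=0$ for $j<0$, and
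\[
a_0=\frac{n-1}2,\qquad a_1=n-1,\qquad a_{2i}=n+1,\qquad a_{2i+1}=n\qquad(i\ge1).
\]
The relations \eqref{eqn:morse} are now solved by $e_j=0$ for $j<0$, by $e_0=e_1=(n-1)/2$, and by
\[
e_{2i}=\min\left(\frac{n+1}2+i,\;n\right),\qquad e_{2i+1}=\max\left(\frac{n-1}2-i,\;0\right)\qquad(i\ge1).
\]
The paths of sign $-1$ are $x_1$ and $x_2$. So the right side of \eqref{eqn:sign} is $n+4-1/\theta_1-1/\theta_2=4$.
\end{proof}

\begin{remark}
We do not claim that these paths come from a hypersurface. The proposition shows that a proof of the multiplicity conjecture, even in the nondegenerate case, must use information beyond the Morse inequalities. Possible sources are the action filtration and Smith theory, as used in \cite{cgg1}.
\end{remark}

\end{document}
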